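\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\F}{\mathscr F}
\newcommand{\Lie}{\mathscr L}
\newcommand{\HH}{\mathscr H}
\newcommand{\Sp}{\mathscr S}
\newcommand{\EP}{\tilde E\mathscr P}
\newcommand{\sPi}{\widehat\Pi}
\newcommand{\T}{\overline T}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\map}{map}

\begin{document}
\title{Equivariant Poincar\'e duality and fixed sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
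\maketitle

\section*{Introduction}

When a compact Lie group $G$ acts on a space $X$, Poincar\'e duality for $X$ implies Poincar\'e duality for each fixed set $X^H$. It asks for more than that, since one fundamental class has to account for all of the fixed sets at once. We determine here exactly how much more. The only further requirement is a compatibility of first Stiefel--Whitney classes.

Costenoble and Waner \cite{CW} constructed ordinary homology and cohomology theories graded on the virtual orthogonal representations of the fundamental groupoid $\Pi_GX$, and proved duality in these theories for all smooth compact $G$-manifolds. In \cite{CW2} they studied finite complexes that satisfy the same duality, showing that they have Poincar\'e fixed sets and, under mild further hypotheses, spherical Spivak fibrations. There is also a homotopical notion. Building on \cite{Kl,MS,Cn}, Hilman, Kirstein, and Kremer \cite{HKK1} call a finitely dominated $G$-space \emph{$G$-Poincar\'e} if its dualizing spectrum is invertible. They showed that the fixed sets of such a space are Poincar\'e spaces, and that the converse is false.

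The best partial converse to date is due to Kremer \cite{Kre}, following the case of prime order in \cite{HKK2}. It is a recursive criterion for finite $G$: given duality for all proper subgroups and for $X^G$, duality for $X$ is equivalent to the nilpotence of certain $G$-spectra built from the homotopy fibers of $X^G\to X$. Kremer verifies this nilpotence when $X$ is aspherical and each $X^H\to X^{hH}$ is an equivalence. Several questions remain. Can duality be read off from the fixed sets themselves? For which groups is their duality enough? What happens when $G$ is infinite, or when a manifold is not smooth? Our answer, for every compact Lie group, is the following.

\begin{quote}\itshape
A finitely dominated $G$-space $X$ satisfies Poincar\'e duality, in the homological or the homotopical sense, if and only if every $X^H$ is a Poincar\'e space and
\[ w_1(X^H)=w_1(X^K)|X^H \]
whenever $K$ is a normal subgroup of $H$ of odd prime index.
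\end{quote}

The full statement is Theorem~\ref{thm:main}. It applies to pairs, and it replaces finite domination by a finiteness condition that is also necessary. It shows further that the displayed equation holds as soon as no orientation-reversing loop in $X^H$ is null-homotopic in $X^K$. So duality of the fixed sets suffices when they are orientable, and when their fundamental groups inject into that of $X$; the second case contains Kremer's aspherical theorem. It suffices for all finitely dominated $G$-spaces exactly when $G$ is a finite $2$-group. We also extend the duality theorem of \cite{CW} from closed smooth manifolds to all closed topological manifolds whose fixed sets are manifolds, with no assumption of local linearity or local flatness.

In this generality the grading of \cite{CW} has to be enlarged. After preliminaries in Section~1, we do this in Section~2, proving along the way, for familial dimension functions, the conjecture in \cite[\S2.5]{CW} that spherical representations can replace orthogonal ones. Section~3 shows that finiteness of a $G$-spectrum can be tested on subquotients of prime order, subject to a continuity condition when $G$ is infinite. Section~4 carries out that test for the fibers of a parametrized spectrum. Section~5 contains the duality theorems, and Section~6 shows that their hypotheses are needed.

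\subsection*{History}
Several of our tools are old. The passage from elementary abelian groups to groups of prime order by Steenrod operations rests on a theorem of Serre \cite{Se}, and was exploited for group actions by Carlsson \cite{Ca} and Assadi \cite{As}. The reduction to elementary abelian groups is Quillen's \cite{Qu}. Krause \cite{Kra} analyzed finite $G$-spectra one stratum at a time for finite $G$, and \cite{HKK2} does so for groups of prime order. Bredon \cite{Br} and Chang and Skjelbred \cite{CS} combined duality with the localization theorem to pass from a space to its fixed set, and Proposition~\ref{prop:prime} adapts that idea to dualizing spectra.

\section{Parametrized spectra}

Subgroups are closed, $G$-spaces have the homotopy types of $G$-CW complexes, and all functors are derived. We work with stable $\infty$-categories, so that mapping spectra and modules are available. Section numbers in \cite{CW} refer to the arXiv version, and $\Lie(G/H)$ is the tangent representation of $G/H$.

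Let $G\Sp_B$ be the category of genuine $G$-spectra over a $G$-space $B$. It is the limit, over the orbits $x\colon G/H\to B$, of the categories of $H$-spectra. We identify such an orbit with a point of $B^H$, write $E_x$ for the fiber of $E$ there, and write $x_!$ for the left adjoint of $E\mapsto E_x$. The unit is $S_B$, and $\rho$ denotes any projection to a point. We use the following standard facts \cite{LMS,MS,Cn,HKK1}.

\begin{enumerate}
\item[(S1)] Limits, colimits, and smash products are formed fiberwise. Equivalences and invertibility are detected fiberwise. Pullback $f^*$ has a left adjoint $f_!$ that satisfies the projection formula and base change for homotopy pullbacks.

\item[(S2)] The spectra $x_!S$ are compact generators. We call the compact objects \emph{finite}. They form the thick subcategory generated by the $x_!S$, and $f_!$ preserves them.

\item[(S3)] If $K\trianglelefteq H\le G$, geometric fixed points give a functor $\Phi^K\colon G\Sp_B\to(H/K)\Sp_{B^K}$. It preserves colimits, smash products, units, and finite objects, and commutes with $f^*$ and $f_!$. When $H$ is not mentioned we take $H=K$. If all $\Phi^KE$ are trivial, so is $E$.

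\item[(S4)] A finite $Z$ has a finite homological dual $\bar DZ$, with a map $\eta\colon S\to\rho_!(Z\wedge\bar DZ)$ inducing isomorphisms
\[ [Z,E]\cong\pi_0^G\rho_!(E\wedge\bar DZ),\qquad [\bar DZ,E]\cong\pi_0^G\rho_!(Z\wedge E). \]
Duality is characterized by triangle identities involving only $\wedge$, $f^*$, and $f_!$ \cite[\S2.7]{CW}, so it is preserved by restriction and by $\Phi^K$.

\item[(S5)] Call $E$ \emph{connective} if its fibers have no equivariant homotopy in negative degrees. Smash products, $\rho_!$, and $\Phi^K$ preserve connective objects. Postnikov truncations $E_{\le n}$ and $E_{\ge n}$ are formed fiberwise and commute with wedges, and Postnikov towers converge.
\end{enumerate}

A nonequivariant parametrized spectrum is \emph{spherical} if its fibers are spheres. The action of loops on the homology of the fibers is then its \emph{orientation character}. A finite $G$-spectrum whose geometric fixed points are all spheres is invertible \cite{FLM}, because its evaluation map is an equivalence by (S3).

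\begin{definition}
For a pair of $G$-spaces $(X,\partial X)$ with inclusion $i$, let $C$ be the cofiber of $i_!S_{\partial X}\to S_X$. The pair is \emph{homologically finite} if $S_X$ and $C$ are finite. Its \emph{dualizing spectrum} is then $D=\bar DC$.
\end{definition}

A pair is homologically finite if $X$ and $\partial X$ are finitely dominated as $G$-spaces. By (S4), $\Phi^HD$ is the dualizing spectrum of $(X^H,\partial X^H)$.

\section{Invertible representations and ordinary homology}

\begin{definition}
Let $\Pic$ be the $G$-space whose $H$-fixed set is the space of invertible $H$-spectra, and let $\Pic_{\le1}$ be its first Postnikov section. An \emph{invertible representation} of $\Pi_GB$ is a $G$-map $\gamma\colon B\to\Pic_{\le1}$.
\end{definition}

Thus $\gamma$ assigns an invertible $H$-spectrum $S^{\gamma(x)}$ to each $x\in B^H$ and a homotopy class of equivalences to each path, compatibly with maps of orbits. We write the smash product of representations additively. An invertible spectrum $\xi$ over $B$ determines a representation $[\xi]$. The virtual orthogonal and virtual spherical representations of \cite[\S2.2]{CW} give examples in which every $S^{\gamma(x)}$ has the form $S^{V-W}$. For trivial $G$, an invertible representation amounts to a dimension and an orientation character on each component.

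Let $\A=S_{\le0}$, the Eilenberg--Mac\,Lane spectrum of the Burnside ring. It is a commutative ring $G$-spectrum, compatible with restriction. The space of automorphisms of an invertible $\A$-module in $H$-spectra is the discrete group $A(H)^\times$. Hence the map $E\mapsto\A\wedge E$ from $\Pic$ to the $G$-space of invertible $\A$-modules factors uniquely through $\Pic_{\le1}$. So each $\gamma$ determines an invertible $\A$-module $\A^\gamma$ over $B$, with fibers $\A\wedge S^{\gamma(x)}$, and
\[ \A^{\gamma+\gamma'}\simeq\A^\gamma\wedge_\A\A^{\gamma'},\qquad \A^{[\xi]}\simeq\A\wedge\xi. \]
For an $\A$-module $E$ over $B$, put $E^\gamma=E\wedge_\A\A^\gamma$.

Let $\delta$ be a familial dimension function \cite[\S1.1]{CW}. It assigns a representation $\delta(G/H)\subset\Lie(G/H)$ to each $H$ in a family $\F(\delta)$, compatibly with conjugation, and satisfies
\begin{equation}\label{eq:delta}
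 \delta(G/H)\subset\delta(G/J)\subset\delta(G/H)\oplus\Lie(H/J)\qquad\text{for $J\le H$.}
\end{equation}
The main examples are $0$ and $\Lie$. For $x\in B^H$ with $H\in\F(\delta)$, let
\[ e_x^\gamma=x_!S^{\gamma(x)-\delta(G/H)},\qquad e_x=e_x^0. \]
The stable fundamental groupoid $\sPi_{\delta,\gamma}B$ is the full subcategory of the homotopy category on the $e_x^\gamma$, and $\sPi_\delta B=\sPi_{\delta,0}B$.

\begin{lemma}\label{lem:conn}
If $Y$ is a connective $G$-spectrum, then the mapping spectrum $\map(e_x^\gamma,Y\wedge e_y^\gamma)$ is connective.
\end{lemma}

\begin{proof}
Let $x\in B^H$ and $y\in B^K$, and write the homotopy pullback of the two orbits as $G\times_HQ$. The mapping spectrum is
\[ \bigl(S^{\delta(G/H)-\gamma(x)}\wedge Y\wedge(e_y^\gamma)_x\bigr)^H. \]
By base change, $(e_y^\gamma)_x$ is $\rho_!$ of an $H$-spectrum over $Q$. A point of $Q^J$ gives a path in $B^J$ from $x$ to a translate of $y$. The fiber at that point is therefore $J$-equivalent to $S^{\gamma(x)-\delta(G/K')}$, where $K'$ is a conjugate of $K$ containing $J$. Filtering $Q$ by cells and using the Wirthm\"uller isomorphism, we see that the mapping spectrum is built from nonnegative suspensions of spectra
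\[ \bigl(Y\wedge S^{\Lie(H/J)+\delta(G/H)-\delta(G/K')}\bigr)^J. \]
By \eqref{eq:delta} the exponent is an actual representation, so these are connective.
\end{proof}

\begin{theorem}\label{thm:groupoid}
For every invertible representation $\gamma$ and every familial $\delta$, there is an isomorphism $\sPi_\delta B\cong\sPi_{\delta,\gamma}B$, natural in $B$.
\end{theorem}

\begin{proof}
The fiber of $S\to\A$ is the suspension of a connective spectrum, so the lemma gives
\[ [e_x^\gamma,e_y^\gamma]\cong[e_x^\gamma,\A\wedge e_y^\gamma]=[\A\wedge e_x^\gamma,\A\wedge e_y^\gamma]_\A. \]
Thus $\sPi_{\delta,\gamma}B$ is the full subcategory on the $\A$-modules $\A\wedge e_x^\gamma$. The functor $E\mapsto E^\gamma$ is a self-equivalence of the category of $\A$-modules over $B$, and by the projection formula it carries $\A\wedge e_x$ to $\A\wedge e_x^\gamma$.
\end{proof}

\begin{remark}
If $\gamma=[\xi]$, this isomorphism is the smash product with $\xi$. It follows that for orthogonal $\gamma$ it is the isomorphism of \cite[\S2.5]{CW}. Indeed, each generating morphism there comes from the double mapping cylinder of a diagram $G/H\leftarrow G/J\to G/K$ over $B$. Over this cylinder $\gamma$ is realized by a virtual vector bundle, and both isomorphisms suspend by that bundle.
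\end{remark}

Assume now that $B^H$ is empty for $H\notin\F(\delta)$. The $e_x$ then generate $G\Sp_B$: if they admit no nonzero maps of any degree to $E$, induction on $H$ shows that each $\Phi^HE$ is trivial. So the $\A\wedge e_x$ are compact generators of the category of $\A$-modules. Their mapping spectra are connective, with $\pi_0$ given by $\sPi_\delta B$. The usual process of attaching cells \cite[\S3.4]{CW} can therefore be carried out in $\A$-modules. For each contravariant $\sPi_\delta B$-module $\T$ it gives an $\A$-module $H_\delta\T$, unique both as a module and as a spectrum, such that $[\Sigma^ne_x,H_\delta\T]$ is $\T(x)$ for $n=0$ and zero otherwise. By Theorem~\ref{thm:groupoid}, $H_\delta\T^\gamma$ has the same property with respect to the $e_x^\gamma$.

\begin{definition}
For a $G$-spectrum $Y$ over $B$, let
\[ H_{G,\delta}^\gamma(Y;\T)=[Y,H_\delta\T^\gamma],\qquad
 H^{G,\Lie-\delta}_\gamma(Y;\T)=\pi_0^G\rho_!(Y\wedge H_\delta\T^{-\gamma}). \]
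When $\delta=0$ we write these as $H_G^\gamma$ and $\HH^G_\gamma$. The groups of $X$ and of $(X,\partial X)$ are those of $S_X$ and of $C$.
\end{definition}

For orthogonal $\gamma$ these are the theories of Costenoble and Waner, by the characterization of their representing spectra in \cite[\S3.4]{CW}. The layers in the Postnikov tower of any spectrum or $\A$-module over $B$ have the form $\Sigma^nH_0\T$. In particular $\A$, pulled back to $B$, is $H_0\overline A$ for the Burnside system $\overline A$.

\section{Finite $G$-spectra}

We begin with free actions.

\begin{lemma}\label{lem:free}
Let $W$ be a compact Lie group and let $M$ be a $\Sigma^\infty W_+$-module whose underlying spectrum is finite. Suppose that the Tate spectrum $(H\FF_p\wedge M)^{tP}$ is trivial for every prime $p$ and every $P\le W$ of order $p$. Then $M$ is a compact module.
\end{lemma}

\begin{proof}
Fix $p$ and write $H_K^*(M)=H^*(M_{hK};\FF_p)$ for $K\le W$. We first show that these groups are bounded above. If $K$ has order $p$, this holds because the homotopy orbits of $H\FF_p\wedge M$ agree with its homotopy fixed points.

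Next let $A$ be an elementary abelian $p$-subgroup of rank $r\ge2$, and assume boundedness for its proper subgroups. Let $R=\FF_p[y_1,\dots,y_r]\subset H^*(BA;\FF_p)$ be generated by the Euler classes of the complex characters. By the Serre spectral sequence, $H_A^*(M)$ is a finitely generated $R$-module. A nonzero linear form in the $y_i$ is the Euler class of a character whose unit circle has proper isotropy. By the Gysin sequence, it acts bijectively on $H_A^*(M)$ in all large degrees. In particular, the dimensions of the $H_A^n(M)$ are bounded. Since $r\ge2$, the annihilator $I\subset R$ of $H_A^*(M)$ is not zero.

Write $\St^i$ for the $i$th reduced power, or for $\mathrm{Sq}^{2i}$ if $p=2$. For $a\in I$ and $m\in H_A^*(M)$, the Cartan formula gives
\[ 0=\St^i(am)=\sum_j\St^j(a)\,\St^{i-j}(m), \]
so $\St^i(a)\in I$ by induction on $i$. Serre's theorem \cite[\S2]{Se} says that a nonzero homogeneous ideal of $R$ stable under $y_i\mapsto y_i+y_i^p$ contains a product of nonzero linear forms. Such a product acts as zero and is bijective in large degrees. Hence $H_A^*(M)$ is bounded.

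For general $K$, embed $K$ in $U=U(n)$, and let $A\subset U$ be the group of diagonal matrices of order dividing $p$. The map $H^*(BA;\FF_p)\to H^*(U/A;\FF_p)$ is onto \cite{Qu}, so by the Leray--Hirsch theorem $H_K^*(M)$ is a summand of $H_K^*(U/A_+\wedge M)$. The latter is bounded, because $U/A$ is a finite $K$-complex with elementary abelian isotropy groups.

Now let $W_0$ be the identity component of $W$ and let $\pi=W/W_0$. Choose $d$ so that $H^*(M;\FF_p)$ vanishes above degree $d$ for all $p$. In the spectral sequence
\[ H_{W_0}^*(M)\otimes H^*(W_0;\FF_p)\Rightarrow H^*(M;\FF_p) \]
the top corner survives, so $H_{W_0}^*(M)$ vanishes above degree $d$ for all $p$. The integral homology groups of $M_{hW_0}$ are finitely generated, so they too vanish above degree $d$.

Represent $H\Z\wedge M_{hW_0}$ by a bounded below complex $F_*$ of finitely generated free $\Z\pi$-modules. The cokernel $N$ of $F_{d+2}\to F_{d+1}$ embeds in $F_d$, so it is $\Z$-free, and $F_{\ge d+1}$ resolves it. If $\pi_p$ is a Sylow $p$-subgroup of $\pi$, boundedness for its preimage in $W$ shows that $H_i(\pi_p;N/p)=0$ for large $i$. Thus $N/p$ is free over $\FF_p\pi_p$. As this holds for all $p$, the module $N$ is projective by the Nakayama--Rim theorem \cite[VI.8]{Bro}. So $F_*$ is equivalent to a finite complex of finitely generated projectives.

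Finally, $F_*$ is the base change of $M$ along $\Sigma^\infty W_+\to H\Z\pi$. Choose $a\le b$ so that $M$ has no homotopy below degree $a$ and $F_*$ is equivalent to such a complex in degrees $a$ through $b$. Then $\pi_aM=H_a(F_*)$ is finitely generated. If $a<b$, attaching finitely many free cells raises $a$ without raising $b$. If $a=b$, then $\pi_aM$ is projective, and is realized by a map to $M$ from a retract of a finite free module. The cofiber is bounded below with trivial base change, so it is trivial. Hence $M$ is compact.
\end{proof}

Let $P$ have prime order $p$. For a $P$-spectrum $E$, write $E^\wedge=F(EP_+,E)$, and call $E$ \emph{complete} if $E\to E^\wedge$ is an equivalence. Recall that $E^{tP}=\Phi^PE^\wedge$. For complete $M$, completion of $E\wedge M$ induces a map
\[ \lambda_{E,M}\colon\Phi^PE\wedge M^{tP}\to(E\wedge M)^{tP}. \]

\begin{definition}
We say that $E$ \emph{satisfies localization} if $\lambda_{E,M}$ is an equivalence when $M$ is the complete spectrum given by $H\FF_p$ with trivial action.
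\end{definition}

The spectra satisfying localization form a thick subcategory. It contains the finite spectra, since $E\wedge M$ is complete when $E$ is dualizable.

For a representation $V$, let $S^{\infty V}=\operatorname{colim}_nS^{nV}$. Then $\Phi^KS^{\infty V}$ is $S$ if $V^K=0$, and is trivial otherwise. Let $\EP$ be the colimit of spheres $S^{U_n}$, where $U_n^G=0$ and the $U_n$ exhaust the nontrivial part of a complete universe. Its $G$-fixed set is $S^0$ and its other fixed sets are contractible.

\begin{definition}
A $G$-spectrum $E$ over $B$ is \emph{finite near $G$} if, for some $V$ with $V^G=0$, the spectrum $S^{\infty V}\wedge E$ lies in the thick subcategory generated by the $S^{\infty V}\wedge x_!S$. It is finite near $H$ if its restriction to $H$ has the corresponding property.
\end{definition}

The condition persists when $V$ is enlarged, so it defines a thick subcategory. It implies that $\Phi^HE$ is finite. For finite $H$ the converse holds, taking $V$ to be the reduced regular representation.

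\begin{lemma}\label{lem:near}
If $E$ is finite near $G$ and $\Phi^GE$ is trivial, then $S^{\infty U}\wedge E$ is trivial for some $U$ with $U^G=0$.
\end{lemma}

\begin{proof}
Let $E'=S^{\infty V}\wedge E$ be as in the definition. The functor $[E',S^{\infty V}\wedge-]$ preserves sequential colimits, and $\EP\wedge E'$ is trivial. Hence $E'\to S^{U_n}\wedge E'$ is null for some $n$. This map becomes an equivalence on smashing with $S^{\infty U_n}$, so we can take $U=U_n\oplus V$.
\end{proof}

\begin{theorem}[Finiteness Criterion]\label{thm:finite}
A $G$-spectrum $E$ is finite if and only if
\begin{enumerate}
\item[(a)] it is finite near every subgroup, and
\item[(b)] whenever $K\trianglelefteq H\le G$ with prime index, the $H/K$-spectrum $\Phi^KE$ satisfies localization.
\end{enumerate}
\end{theorem}

\begin{proof}
The two conditions define a thick subcategory containing the finite spectra. For the converse, let the \emph{size} of a subgroup be its dimension and its number of components, ordered lexicographically. Suppose that $E$ satisfies (a) and (b), and that every $K$ with $\Phi^KE$ nontrivial lies in the family $\F$ generated by a given finite list of subgroups. The list consisting of $G$ always qualifies. We use induction on the largest size in the list, and then on the number of entries of that size. If the list is empty, $E$ is trivial.

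Let $H$ be an entry of largest size, and let $W=N_GH/H$. Then $H$ is maximal in $\F$. The spectrum $\Phi^HE$ is nonequivariantly finite by (a). If $L/H\le W$ has prime order $p$, then $L\notin\F$, so $\Phi^LE$ is trivial, and $(H\FF_p\wedge\Phi^HE)^{tL/H}$ is trivial by (b). By Lemma~\ref{lem:free}, $\Phi^HE$ is a compact $\Sigma^\infty W_+$-module.

Now $E\simeq E\F_+\wedge E$ lies in the localizing subcategory generated by the $G/K_+$ with $K\in\F$. Divide this category by the localizing subcategory generated by those $G/K_+$ with $K\in\F$ not conjugate to $H$. In the quotient, $G/H_+$ is a compact generator, and it corepresents $\Phi^H$. Its endomorphism ring is $\Phi^H(G/H_+)=\Sigma^\infty W_+$. By Morita theory the quotient is the category of modules over this ring, so $E$ becomes compact there.

Neeman's localization theorem \cite[Theorem~2.1]{Ne} says that, in this situation, there is a map $E_0\to E\vee\Sigma E$ from a compact object of the original category that becomes an equivalence in the quotient. Its cofiber $E'$ satisfies (a) and (b), has trivial geometric fixed points outside $\F$, and has $\Phi^HE'$ trivial. By Lemma~\ref{lem:near}, there is a representation $U$ of $H$ with $U^H=0$ such that $\Phi^KE'$ is trivial for all $K\le H$ with $U^K=0$. So, for $E'$, we can replace $H$ in the list by representatives of the finitely many isotropy types of $S(U)$. These are proper subgroups of $H$, so have smaller size. By induction $E'$ is finite, and hence so is $E$.
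\end{proof}

\section{Spectra with spherical fixed points}

In this section $B$ is a $G$-space with $S_B$ finite, and $Z$ is a finite $G$-spectrum over $B$ such that every $\Phi^HZ$ is spherical. Write $w_H$ for the orientation character of $\Phi^HZ$. The fibers of a finite parametrized spectrum need not be finite, since they are built from path spaces of $B$. We shall show that those of $Z$ are finite under a hypothesis on the $w_H$.

\begin{proposition}\label{prop:prime}
Let $G=P$ have prime order $p$, and let $x\in B^P$. If $p$ is odd, assume that $w_P$ is trivial on
\[ N=\ker\bigl(\pi_1(B^P,x)\to\pi_1(B,x)\bigr). \]
Then $Z_x$ satisfies localization.
\end{proposition}

\begin{proof}
We apply completion and the maps $\lambda$ fiberwise. Complete spectra over $B$ are the same as local systems of spectra on the Borel construction $B_{hP}$. Let $M$ be one. For every finite $Y$ over $B$, the $P$-spectrum $\rho_!(Y\wedge M)$ is complete. It is enough to check this for $Y=y_!S$, where we get either $M_y$ or $P_+\wedge M_y\simeq F(P_+,M_y)$. Using this for $Y=Z$, and again for $Y=S_B$ with $(Z\wedge M)^\wedge$ in place of $M$, we see that
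\[ \rho_!(Z\wedge M)\to\rho_!\bigl((Z\wedge M)^\wedge\bigr) \]
is a map of complete $P$-spectra. It is a nonequivariant equivalence, so it is an equivalence. Apply $\Phi^P$ and pass to the summand given by the component $B_0$ of $x$ in $B^P$. We find that
\begin{equation}\label{eq:lambda}
 \lambda_{Z,M}\colon\Phi^PZ\wedge M^{tP}\to(Z\wedge M)^{tP}
\end{equation}
becomes an equivalence on applying $\rho_!$ over $B_0$.

Over $B_0$, the map \eqref{eq:lambda} depends only on the restriction of $M$ to $B_0\times BP$, and is natural in that restriction. So the same conclusion holds for every retract of such a restriction. Let $w\colon\pi_1B_0\to\{\pm1\}$ be a character whose reduction mod $p$ is trivial on $N$, and let $\FF_w$ be the corresponding system of one-dimensional $\FF_p$-vector spaces, with trivial $P$-action. The homomorphism $\pi_1B_0\times P\to\pi_1(B_{hP},x)$ has kernel $N$, so $\FF_w$ is a module over its image $\Lambda$. It is a summand of the restriction to $\Lambda$ of the module induced up to $\pi_1(B_{hP},x)$. The conclusion therefore holds for $M=H\FF_w$. Both $w=w_P$ and $w=w_e|B_0$ are allowed.

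Let $t=(H\FF_p)^{tP}$, and let $t_w=H\FF_w\wedge_{H\FF_p}t\simeq(H\FF_w)^{tP}$. Let $a$ and $b$ be the dimensions of the spheres $\Phi^PZ_x$ and $\Phi^eZ_x$. The group $P$ acts trivially on the mod $p$ homology of $\Phi^eZ_x$, which is one-dimensional. So for $M=H\FF_w$, the map \eqref{eq:lambda} is a map of local systems of $t$-modules
\[ \lambda_w\colon\Sigma^at_{w_Pw}\to\Sigma^bt_{w_ew}. \]
Composing shifts of $\lambda_{w_P}$ and $\lambda_{w_e}$, we obtain a map between constant systems
\[ u\colon t\to\Sigma^{b-a}t_{w_ew_P}\to\Sigma^{2(b-a)}t \]
that becomes an equivalence on applying $\rho_!$.

The fiber $u_x$ is an element of $\pi_*t=\widehat H^{-*}(P;\FF_p)$, in which every homogeneous element is a unit or is nilpotent. If $u_x$ were nilpotent, the telescope of $u$ would have trivial fibers, because $B_0$ is connected. But $\rho_!$ of that telescope is $(B_0)_+\wedge t$, which is not trivial. Hence $u_x$ is a unit, and so is each of its two factors. Each factor is the map whose invertibility defines localization for $Z_x$.
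\end{proof}

\begin{lemma}\label{lem:fibernear}
If $x\in B^G$, then $Z_x$ is finite near $G$.
\end{lemma}

\begin{proof}
Let $i\colon B^G\to B$ be the inclusion. Regard $\Phi^GZ$ as a $G$-spectrum over $B^G$ by inflation, and put $Z'=i_!\Phi^GZ$, which is finite. The identity of $\Phi^GZ=(\EP\wedge i^*Z)^G$ is adjoint to a map $Z'\to\EP\wedge Z$. This factors through a map $f\colon Z'\to S^{U_n}\wedge Z$, and $\Phi^Gf$ is an equivalence.

Apply Lemma~\ref{lem:near} to the cofibers of $f$ and of $i_!S_{B^G}\to S_B$. Both are finite with trivial $\Phi^G$. We get $U\supset U_n$ with $U^G=0$ such that
\[ S^{\infty U}\wedge Z'\simeq S^{\infty U}\wedge Z, \]
and such that the homotopy fibers of $B^G\to B^K$ are acyclic whenever $U^K=0$.

For such $K$, apply $\Phi^K$ to the unit $(\Phi^GZ)_x\to Z'_x$. The result is the inclusion of a fiber in the Thom spectrum of a spherical fibration over an acyclic space. By the Thom isomorphism this is a homology equivalence of bounded below spectra, hence an equivalence. Thus $S^{\infty U}\wedge Z_x\simeq S^{\infty U}\wedge(\Phi^GZ)_x$, and $(\Phi^GZ)_x$ is a sphere with trivial action.
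\end{proof}

\begin{theorem}\label{thm:invertible}
Suppose that, whenever $K\trianglelefteq H\le G$ with odd prime index, $w_H$ is trivial on every loop in $B^H$ that is null-homotopic in $B^K$. Then $Z$ is invertible.
\end{theorem}

\begin{proof}
The hypotheses pass to subgroups, so it suffices to show that $Z_x$ is invertible for $x\in B^G$. Lemma~\ref{lem:fibernear}, applied to each subgroup, gives condition (a) of Theorem~\ref{thm:finite} for $Z_x$. Proposition~\ref{prop:prime}, applied to the $H/K$-spectrum $\Phi^KZ$ over $B^K$, gives condition (b). So $Z_x$ is finite. Its geometric fixed points are spheres, so it is invertible.
\end{proof}

\section{The Thom isomorphism and Poincar\'e duality}

With the enlarged grading, the Thom isomorphism for spherical $G$-fibrations is formal.

\begin{proposition}[Thom Isomorphism]
If $\xi$ is an invertible $G$-spectrum over $B$, then
\[ H_{G,\delta}^\gamma(Y;\T)\cong H_{G,\delta}^{\gamma+[\xi]}(Y\wedge\xi;\T). \]
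\end{proposition}

\begin{proof}
Smashing with $\xi$ is an equivalence of categories, and it takes $H_\delta\T^\gamma$ to $H_\delta\T^{\gamma+[\xi]}$.
\end{proof}

Let $(X,\partial X)$ be a pair of $G$-spaces and let $\tau$ be an invertible representation of $\Pi_GX$. A class $[X]\in\HH^G_\tau(X,\partial X;\overline A)$ is a map $S\to\rho_!(C\wedge\A^{-\tau})$. Given an $\A$-module $E$ and a map from $C$ or $S_X$ to $E$, we insert that map and multiply to get cap products
\[ [C,E]\to\pi_0^G\rho_!(E^{-\tau}),\qquad[S_X,E]\to\pi_0^G\rho_!(C\wedge E^{-\tau}). \]
For $E=H_\delta\T^\gamma$ these are
\begin{equation}\label{eq:cap}
\begin{aligned}
 -\cap[X]&\colon H_{G,\delta}^\gamma(X,\partial X;\T)\to H^{G,\Lie-\delta}_{\tau-\gamma}(X;\T),\\
 -\cap[X]&\colon H_{G,\delta}^\gamma(X;\T)\to H^{G,\Lie-\delta}_{\tau-\gamma}(X,\partial X;\T).
\end{aligned}
\end{equation}

\begin{definition}
The pair \emph{satisfies Poincar\'e duality} in dimension $\tau$ if there is a class $[X]$ for which both maps \eqref{eq:cap} are isomorphisms for $\delta=0$, all integers $\gamma$, and all $\T$.
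\end{definition}

For trivial $G$ this is classical duality with all local coefficients, and the orientation character of $\tau$ is $w_1(X)$. Components may have different dimensions, and the empty space qualifies. We do not require $\partial X$ itself to satisfy duality; for that, apply our results to $(\partial X,\emptyset)$ as well.

\begin{proposition}\label{prop:necessary}
If $(X,\partial X)$ satisfies Poincar\'e duality in dimension $\tau$, then it is homologically finite and $\A\wedge D\simeq\A^{-\tau}$.
\end{proposition}

\begin{proof}
Let $Y$ be $C$ or $S_X$. Take $(X,\partial X)$ to be a $G$-CW pair. The class $[X]$ is carried by a finite subcomplex, of dimension $d$, say. The cap products factor through restriction to this subcomplex, so $H_G^n(Y;\T)=0$ for $n>d$. These groups also vanish for $n<0$, and they commute with direct sums in $\T$ because homology does. By the Postnikov tower,
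\[ [Y,E]\cong[Y,(E_{\le d})_{\ge0}] \]
for every $E$, and by the five lemma the right side takes wedges in $E$ to sums. So $Y$ is finite.

In particular, $S_X$ is a retract of $j_!S_{X'}$ for some finite subcomplex $j\colon X'\to X$. Hence $X'$ meets every component of every fixed set. Up to equivalence, the fibers of $\A^{-\tau}$ are therefore restrictions of conjugates of the fibers at the centers of the finitely many cells of $X'$. So $\A^{-\tau}$ is bounded below.

By (S4), $[X]$ corresponds to a map of $\A$-modules $\mu\colon\A\wedge D\to\A^{-\tau}$, and the first cap product is the composite
\[ [C,E]\cong\pi_0^G\rho_!(E\wedge D)\xrightarrow{\ \mu\ }\pi_0^G\rho_!(E^{-\tau}). \]
Let $Q$ be the cofiber of $\mu$, and put $h(E)=(\rho_!(E\wedge_\A Q))^G$. By hypothesis, $h(H_0\T)$ is trivial for all $\T$. If $E$ is bounded below, it follows that $h(E)\simeq h(E_{\ge m})$ for all $m$. Since $Q$ is bounded below, the connectivity of $h(E_{\ge m})$ tends to infinity with $m$. So $h(E)$ is trivial. For $x\in X^H$, take $E=\A\wedge x_!S^{-\Lie(G/H)}$. By the Wirthm\"uller isomorphism, $h(E)=(Q_x)^H$. Thus $Q$ is trivial.
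\end{proof}

\begin{theorem}[Poincar\'e Duality]\label{thm:main}
Let $G$ be a compact Lie group. The following are equivalent for a pair of $G$-spaces $(X,\partial X)$.
\begin{enumerate}
\item It satisfies Poincar\'e duality in some dimension $\tau$.
\item It is homologically finite and its dualizing spectrum $D$ is invertible.
\item It is homologically finite, every $(X^H,\partial X^H)$ satisfies nonequivariant Poincar\'e duality, and $w_1(X^H)=w_1(X^K)|X^H$ whenever $K\trianglelefteq H$ with odd prime index.
\item It is homologically finite, every $(X^H,\partial X^H)$ satisfies nonequivariant Poincar\'e duality, and no orientation-reversing loop in $X^H$ is null-homotopic in $X^K$ when $K\trianglelefteq H$ with odd prime index.
\end{enumerate}
When these hold, we can take $\tau=-[D]$. The maps \eqref{eq:cap} are then isomorphisms for every invertible representation $\gamma$, every $\T$, and every familial $\delta$ such that $X^H$ is empty for $H\notin\F(\delta)$.
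\end{theorem}

\begin{proof}
Assume (2) and put $\tau=-[D]$. Let $[X]$ be the image of $\eta\colon S\to\rho_!(C\wedge D)$ under $D\to\A\wedge D=\A^{-\tau}$. For any $\A$-module $E$, the two cap products are the isomorphisms
\[ [C,E]\cong\pi_0^G\rho_!(E\wedge D),\qquad
 [S_X,E]\cong[D,E\wedge D]\cong\pi_0^G\rho_!(C\wedge E\wedge D) \]
given by (S4). This proves (1) and the final statement.

Assume (1), so that $\A\wedge D\simeq\A^{-\tau}$ by Proposition~\ref{prop:necessary}. By (S5), the ring $\Phi^H\A$ is connective with $\pi_0=\Z$. Apply $\Phi^H$ and change base to $H\Z$. We find that the homology of $\Phi^HD_x$ is that of the sphere $\Phi^HS^{-\tau(x)}$, compatibly with paths. Since $\Phi^HD$ is finite, its fibers are bounded below, so they are spheres. By the implication already proved, applied to the trivial group, $(X^H,\partial X^H)$ satisfies duality and $w_1(X^H)$ is the orientation character of $\Phi^HD$.

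A loop $\omega$ in $X^H$ acts on $S^{-\tau(x)}$ by a unit $u\in\pi_0^HS$. We have just seen that $w_1(X^K)(\omega)=\deg\Phi^Ku$ for every $K\le H$. If $H/K$ has prime order $p$, its Burnside ring is spanned by a point and a free orbit, so
\[ \deg\Phi^Ku\equiv\deg\Phi^Hu\pmod p. \]
Both sides are $\pm1$, so they are equal when $p$ is odd. This proves (3), and (3) clearly implies (4).

Assume (4). The argument just given, applied to the trivial group and the pair $(X^H,\partial X^H)$, shows that $\Phi^HD$ is spherical with orientation character $w_1(X^H)$. Theorem~\ref{thm:invertible}, with $B=X$ and $Z=D$, gives (2).
\end{proof}

\begin{corollary}\label{cor:enough}
Let $X$ be a finitely dominated $G$-space whose fixed sets are all Poincar\'e spaces. Then $X$ satisfies Poincar\'e duality, and is $G$-Poincar\'e, in each of the following cases.
\begin{enumerate}
\item $G$ is a finite $2$-group.
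\item All the fixed sets are orientable.
\item The maps $\pi_1(X^H,x)\to\pi_1(X,x)$ are all injective. \qed
\end{enumerate}
\end{corollary}

If $G$ is finite, $X$ is aspherical, and $X^H\simeq X^{hH}$ for all $H$, then $X^H\to X$ has discrete homotopy fibers \cite[Lemma~3.2]{Kre}. So case (3) recovers \cite[Theorem~1.2]{Kre}.

For manifolds the condition on orientations is automatic.

\begin{corollary}\label{cor:manifold}
Let $X$ be a compact $G$-ENR whose fixed sets are all integral homology manifolds without boundary. Then $X$ satisfies Poincar\'e duality in a dimension $\tau$ for which $S^{\tau(x)}$ is the suspension spectrum of the mapping cone of $X-\{x\}\to X$. This applies to every closed topological manifold with a continuous $G$-action whose fixed sets are topological manifolds.
\end{corollary}

\begin{proof}
A compact $G$-ENR is finitely dominated, and a compact ENR homology manifold satisfies Poincar\'e duality. Let $P=H/K$ have odd prime order $p$, and let $x\in X^H$. Lift the action of $P$ to the universal cover of the component of $x$ in $X^K$, fixing a point $\tilde x$ over $x$. By Smith theory \cite[Chapter~V]{Bo}, each component of the fixed set of $P$ in an orientable mod $p$ cohomology manifold is orientable mod $p$. The component of $\tilde x$ is the cover of the component of $x$ in $X^H$ corresponding to the kernel of $\pi_1(X^H,x)\to\pi_1(X^K,x)$. So $w_1(X^H)$ is trivial on this kernel, and condition (4) of Theorem~\ref{thm:main} holds.

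To identify $\tau$, restrict so that $x\in X^G$, and let $L$ be the suspension spectrum of the mapping cone. Some invariant neighborhood of $x$ contracts equivariantly to $x$ in $X$. By excision, the fiberwise mapping cone of $X-\{x\}\to X$ is therefore stably $x_!L$. The resulting map $S_X\to x_!L$ gives
\[ S\xrightarrow{\ \eta\ }\rho_!(S_X\wedge D)\to L\wedge D_x. \]
After applying $\Phi^K$ and taking homology, this is the image of the fundamental class of $X^K$ in the local homology at $x$, which is a generator. So the composite is an equivalence, and $L\simeq S^{\tau(x)}$.

For the last statement, an action on a closed manifold has finitely many orbit types \cite{Ma}. A compact finite-dimensional metrizable $G$-space with finitely many orbit types is a $G$-ENR if its fixed sets are ENRs \cite{Ja}; see also \cite{Kh}.
\end{proof}

For a locally linear manifold, $S^{\tau(x)}$ is thus the sphere of the local representation at $x$, and $\tau$ is a virtual spherical representation in the sense of \cite{CW}.

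\section{Miscellaneous remarks}

The finiteness condition in Theorem~\ref{thm:main} cannot be dropped: for nontrivial $G$, the fixed sets of $EG$ are contractible or empty, but $BG$ has cohomology in arbitrarily large degrees. The next two examples show that the condition on orientations and the enlarged grading are also needed.

\begin{example}
Suppose that $G$ is not a finite $2$-group. Then it has a subgroup $P$ of odd prime order $p$. Jones \cite{Jo} showed that every finite $\FF_p$-acyclic complex is the fixed set of a finite contractible $P$-complex; this is also the source of the counterexample in \cite{HKK1}. Choose such a $P$-complex $Y$ with $Y^P=\mathbb RP^2$, and let $X=G\times_PY$. Up to conjugacy, the nonempty fixed sets of $X$ are
\[ X^e\simeq G/P\qquad\text{and}\qquad X^P=(N_GP/P)\times\mathbb RP^2. \]
Both are Poincar\'e spaces, but the orientation-reversing loop in $\mathbb RP^2$ is null-homotopic in $X$. So $X$ does not satisfy duality. With Corollary~\ref{cor:enough}, this shows that the finite $2$-groups are exactly the compact Lie groups for which duality of finitely dominated spaces is detected on fixed sets alone.
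\end{example}

\begin{example}
The symmetric group $G=\Sigma_3$ acts freely on a finite complex homotopy equivalent to $S^3$ \cite{Sw}. Let $X$ be its unreduced suspension. Then $X\simeq S^4$ and $X^H=S^0$ for $H\ne e$, so $X$ satisfies duality by Corollary~\ref{cor:enough}. At a fixed point $x$, the dimension $d(H)$ of $\Phi^HS^{\tau(x)}$ must be $4$ for $H=e$ and $0$ otherwise. But every virtual representation of $\Sigma_3$ satisfies
\[ d(e)+2d(G)=2d(C_2)+d(C_3), \]
as one checks on the three irreducible ones. So $\tau$ is neither orthogonal nor spherical.
\end{example}

Finally, we confirm the conjecture of \cite[\S1.1]{CW} on complete dimension functions, those defined on all subgroups. It says that ordinary and dual homology are the only theories they give.

\begin{proposition}
The only complete dimension functions are $0$ and $\Lie$.
\end{proposition}

\begin{proof}
Let $\mathfrak a=\delta(G/e)$ and let $\mathfrak b$ be its orthogonal complement in $\Lie(G)$. By definition, $\delta(G/H)\subset\mathfrak a$ and $\Lie(G/H)-\delta(G/H)\subset\mathfrak b$ for every $H$. If $H$ is a circle, the hyperplane $\Lie(G/H)$ is thus the sum of a subspace of $\mathfrak a$ and a subspace of $\mathfrak b$. Its normal line $\Lie(H)$ then lies in $\mathfrak a$ or in $\mathfrak b$. Every vector is tangent to a torus, so the lines tangent to circles are dense. Hence $\Lie(G)=\mathfrak a\cup\mathfrak b$, and one of the two subspaces is zero. Accordingly, $\delta=0$ or $\delta=\Lie$.
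\end{proof}

\end{document}
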